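\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\defect}{def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the logarithmic gap in $\ell_q/\ell_1$ sparse recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressive sensing, $\ell_p$-constrained basis pursuit, Gelfand width, Kolmogorov width, Gaussian random matrix.}

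\begin{abstract}
Dirksen, Lecu\'e and Rauhut proved that $\ell_p$-constrained basis pursuit achieves an $\ell_q/\ell_1$-recovery guarantee, $q\ge2$, from $O(s^{2-2/q}\log(en/s))$ Gaussian measurements. For $q>2$ they left open whether the logarithm is needed. We determine its correct power when $n$ is at most polynomial in $s$: it is $2/q$. A Gaussian matrix with suitably correlated columns gives the same guarantee, for all $1\le p\le\infty$, with $O(s^{2-2/q}\log^{2/q}(e+n/s^{2-2/q}))$ rows. Conversely, unless the number of rows is proportional to $n$, no matrix and no decoder can improve on this by more than a power of an iterated logarithm. The converse rests on a new lower bound for the Gelfand widths of the $\ell_1$-ball in $\ell_q$, $2<q<\infty$, which identifies their logarithmic exponent in the polynomial regime.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in compressive sensing \cite{FoR13} is how many linear measurements are needed to reconstruct every approximately sparse vector to a given accuracy. Suppose that we observe $y=A\hat x+e$, where $A$ is an $m\times n$ matrix and $\|e\|_p\le\eps$, and that we reconstruct $\hat x$ by solving
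\begin{equation}
\min_{z\in\C^n}\|z\|_1\quad\text{subject to}\quad\|y-Az\|_p\le\eps.\tag{$\operatorname{BPDN}_p$}
\end{equation}
The main theorem of Dirksen, Lecu\'e and Rauhut \cite{DLR} concerns a standard Gaussian matrix $A$ and exponents $1\le p\le\infty$, $q\ge2$. It states that if
\begin{equation}\label{eq:oldm}
m\gtrsim s^{2-2/q}\log(en/s)+\log(\eta^{-1}),
\end{equation}
then with probability at least $1-\eta$, for all $\hat x$ and $e$, every minimizer $x^\#$ obeys
\begin{equation}\label{eq:olderr}
\|\hat x-x^\#\|_r\lesssim s^{1/r-1}\sigma_s(\hat x)_1+s^{1/r-1/q}\frac{\eps}{m^{1/p}},\qquad 1\le r\le q.
\end{equation}
Here $\sigma_s(\hat x)_1$ is the $\ell_1$-distance from $\hat x$ to the $s$-sparse vectors. For $q=2$ the dependence on $s$ and $n$ in \eqref{eq:oldm} is optimal. For $q>2$ the necessary condition given in \cite{DLR} is $m\gtrsim s^{2-2/q}$, so that a full logarithm separates the two bounds.

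In this paper we show that for $2<q<\infty$ neither bound is sharp. Put $\cL=\log(e+n/s^{2-2/q})$ and let $n$ be bounded by a fixed power of $s$. Then
\[
s^{2-2/q}\cL^{2/q}\ \text{ measurements suffice, and }\ \min\Big\{n,\frac{s^{2-2/q}\cL^{2/q}}{\log^{14}(e+\cL)}\Big\}\ \text{ are necessary,}
\]
up to constant factors. The first assertion holds for all $p$ simultaneously, with a matrix that still has independent rows and standard normal entries. The second holds for every matrix and every reconstruction method, even without noise. For example, if $q=4$ and $n=s^2$, the previous bounds $s^{3/2}$ and $s^{3/2}\log s$ are both replaced by $s^{3/2}(\log s)^{1/2+o(1)}$.

The sufficient condition is obtained by combining classical constructions. Our principal contribution is the necessary condition, which concerns an open case of the theory of widths of finite-dimensional balls. Section~\ref{sec:known} reviews this connection. Section~\ref{sec:main} contains the main theorem, and Section~\ref{sec:lower} proves the width estimate behind it.

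{\bf Notation.} We write $[n]=\{1,\dots,n\}$, $B_p^n$ for the unit ball of the real space $\ell_p^n$, and $q'$ for the exponent conjugate to $q$. The restriction of a vector $x$ to a set $S$ is $x_S$. For a matrix $X$ we denote the $i$-th row by $X_i$ and the $j$-th column by $X^j$, and $\circ$ is the entrywise product. Relative entropy is denoted by $\KL(\cdot\|\cdot)$, and $t_+=\max\{t,0\}$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants unless stated otherwise.

\section{The relation between Gelfand widths and sparse recovery}\label{sec:known}

The Gelfand width $d^m(B_1^n,\ell_q^n)$, $m<n$, is the infimum of all $\delta$ for which there is an $m$-dimensional subspace $E\subset\R^n$ with
\begin{equation}\label{eq:delta}
\|x\|_q\le\delta\|x\|_1\qquad\text{for all }x\in E^\perp.
\end{equation}
By duality, \eqref{eq:delta} is equivalent to
\begin{equation}\label{eq:dual}
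\min_{v\in E}\|y-v\|_\infty\le\delta\|y\|_{q'}\qquad\text{for all }y\in\R^n,
\end{equation}
so this width equals the Kolmogorov width $d_m(B_{q'}^n,\ell_\infty^n)$. Suppose that $A\in\C^{m\times n}$ and an arbitrary map $\Delta:\C^m\to\C^n$ satisfy
\begin{equation}\label{eq:guarantee}
\|x-\Delta(Ax)\|_q\le C_0\,s^{1/q-1}\sigma_s(x)_1\qquad\text{for all }x\in\R^n.
\end{equation}
Then $\Delta(0)=0$, and hence $\|x\|_q\le C_0s^{1/q-1}\|x\|_1$ on the real kernel of $A$. This kernel has codimension at most $2m$. Thus, if $2m<n$,
\begin{equation}\label{eq:necessary}
d^{2m}(B_1^n,\ell_q^n)\le C_0\,s^{1/q-1}.
\end{equation}

We now list what is known for $n\ge2m$. For $q=2$, the work of Kashin \cite{Kas77} and of Garnaev and Gluskin \cite{GaG84} gives
\[
d^m(B_1^n,\ell_2^n)\asymp\min\big\{1,\sqrt{\log(en/m)/m}\big\}.
\]
For every $q$ one has the classical bound
\begin{equation}\label{eq:classical}
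d^m(B_1^n,\ell_q^n)\ge\frac1{2\sqrt m}.
\end{equation}
Indeed, applying \eqref{eq:dual} to the unit vectors gives a matrix $M$ with $|M_{ij}|\le\delta$ and $\operatorname{rank}(I+M)\le m$. A principal $2m\times2m$ block of $M$ then has Frobenius norm at least $\sqrt m$. Alon's rank bound \cite{Alo09} improves \eqref{eq:classical} when $n$ is superpolynomial in $m$, but it gains only a constant when $n\le m^{\kappa_0}$ with $\kappa_0$ fixed. In that range \eqref{eq:classical} is of the right order for $q=\infty$, by constructions based on polynomials over finite fields \cite{Hol79,DeV07}. See \cite{NNW14} for the corresponding $\ell_\infty/\ell_1$-recovery results. Intersecting subspaces that are good for $q=2$ and for $q=\infty$ and using H\"older's inequality, one finds
\begin{equation}\label{eq:interp}
d^m(B_1^n,\ell_q^n)\le C(\kappa_0)\,\frac{\log^{1/q}(en/m)}{\sqrt m},\qquad 2m\le n\le m^{\kappa_0},\quad 2\le q\le\infty.
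\end{equation}

The orders of $d^m(B_u^n,\ell_q^n)$ are known for $u>1$, and for $u=1$, $q\le2$ \cite{Kas77,Glu84,GaG84}. In the remaining case $u=1$, $q>2$ they have been known only up to a power of the logarithm, see the accounts in \cite{Vas23,Vas24}. We are not aware of any earlier lower bound of larger order than \eqref{eq:classical} for fixed $q>2$ and $n\le m^{\kappa_0}$.

Standard Gaussian matrices do not attain \eqref{eq:interp}. Let $n>2m$. By the $\ell_1$-quotient property \cite{Woj10}, \cite[Chapter~11]{FoR13}, with probability at least $1-e^{-cm}$ every $y\in\R^m$ is a linear combination of the last $n-1$ columns whose coefficients have $\ell_1$-norm $\lesssim\|y\|_2/\sqrt{\log(en/m)}$. Taking for $y$ the first column, one obtains with high probability a kernel vector $x\neq0$ with
\[
\|x\|_\infty\gtrsim\min\big\{1,\sqrt{\log(en/m)/m}\big\}\|x\|_1.
\]
To lower the power of the logarithm in \eqref{eq:oldm} we must therefore change the matrix.

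\section{Sparse recovery via BPDN$_p$: the power of the logarithm}\label{sec:main}

Fix $n\ge2$, $1\le s\le n$ and $2\le q\le\infty$, and set
\[
\bar s=s^{2-2/q},\qquad \cL=\log(e+n/\bar s),\qquad \kappa=\frac{\log(en)}{\log(es)},\qquad \Lambda=\min\{\kappa^2,\cL\}.
\]
Note that $1\le\cL\le\log(en)=\kappa\log(es)\le\kappa s$, so that $\cL\le s\Lambda$. Our first lemma is a robust form of \eqref{eq:interp}. Applying H\"older's inequality directly would put a logarithmic factor in front of the noise, so we split the vector instead.

\begin{lemma}\label{lem:Phi}
For every integer $m_0\ge e\bar s$ there is a real matrix $\Phi$ with at most $5m_0$ rows and with $n$ columns of Euclidean norm one such that
\[
\|x\|_u\lesssim\|\Phi x\|_2+\frac{\cL^{1/u}\Lambda^{1/2-1/u}}{\sqrt{m_0}}\|x\|_1\qquad\text{for all }x\in\R^n,\ 2\le u\le\infty.
\]
\end{lemma}

\begin{proof}
If $m_0\ge n$, take $\Phi=I$. Otherwise we stack two matrices $\Phi_1,\Phi_2$ with unit columns and divide by $\sqrt2$.

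By the restricted isometry property of Bernoulli matrices \cite[Chapter~9]{FoR13}, there is an $m_0\times n$ matrix $\Phi_1$ with entries $\pm m_0^{-1/2}$ such that $\frac12\|x\|_2^2\le\|\Phi_1x\|_2^2\le\frac32\|x\|_2^2$ for all $t_0$-sparse $x$, where
\[
t_0=\max\{1,\lfloor cm_0/\log(en/m_0)\rfloor\}\gtrsim m_0/\cL.
\]
Split an arbitrary $x$ into blocks of $t_0$ entries, in decreasing order of magnitude. The Euclidean norms of all blocks but the first sum to at most $\|x\|_1/\sqrt{t_0}$. The triangle inequality therefore gives
\begin{equation}\label{eq:l2}
\|x\|_2\lesssim\|\Phi_1x\|_2+\sqrt{\cL/m_0}\,\|x\|_1.
\end{equation}
If $\Lambda=\cL$, we take $\Phi_2=\Phi_1$ and are done.

If $\Lambda=\kappa^2$, we use the matrix of \cite{DeV07}. Choose a prime $P\in[\sqrt{m_0},2\sqrt{m_0}]$ and $n$ distinct polynomials over $\mathbb F_P$ of degree at most $\lfloor\log n/\log P\rfloor\le2\kappa$. The columns of $\Phi_2$ are the indicators of their graphs in $\mathbb F_P^2$, divided by $\sqrt P$. There are $P^2\le4m_0$ rows, and distinct columns have inner product between $0$ and $\chi=2\kappa/\sqrt{m_0}$. Hence
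\[
\|x-\Phi_2^T\Phi_2x\|_\infty\le\chi\|x\|_1.
\]
Let $S$ index the $t=\lceil\cL/\kappa^2\rceil$ entries of $x$ of largest magnitude. Since $t\chi\le4\log(es)/\sqrt{es}\le4$, the columns of $\Phi_2$ in $S$ form a matrix of operator norm at most $\sqrt5$. It follows that
\[
\|x_S\|_u\le\sqrt5\,\|\Phi_2x\|_2+t^{1/u}\chi\|x\|_1.
\]
On the other hand, $\|x_{S^c}\|_\infty\le\|x\|_2/\sqrt t$ and \eqref{eq:l2} yield
\[
\|x_{S^c}\|_u\le t^{1/u-1/2}\|x\|_2\lesssim\|\Phi_1x\|_2+t^{1/u-1/2}\sqrt{\cL/m_0}\,\|x\|_1.
\]
As $t\asymp\cL/\kappa^2$, the sum of these two estimates is the claim.
\end{proof}

To treat all values of $p$ at once, we use the standard Gaussian form of the embedding of $\ell_2$ into $\ell_1$ in proportional dimension, cf.\ \cite{Kas77}.

\begin{lemma}\label{lem:Gamma}
Let $\Gamma$ be an $m\times m_1$ standard Gaussian matrix with $m\gtrsim m_1+\log(\eta^{-1})$. With probability at least $1-\eta$, we have $\|y\|_2\le2\|\Gamma y\|_1/m$ for all $y\in\R^{m_1}$.
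\end{lemma}

\begin{proof}
The supremum of $|m^{-1}\|\Gamma y\|_1-\sqrt{2/\pi}|$ over the unit sphere has expectation at most $4\sqrt{m_1/m}$, by symmetrization and contraction. It is an $m^{-1/2}$-Lipschitz function of $\Gamma$ in the Frobenius norm. By Gaussian concentration it is at most $1/4$ with the stated probability.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $1\le s\le n$ and $2\le q\le\infty$.

{\rm(i)} There is an $n\times n$ covariance matrix $\Sigma$ with unit diagonal that has the following property. Let $0<\eta<1$, and let $A$ have $m$ independent rows with distribution $N(0,\Sigma)$, where
\begin{equation}\label{eq:newm}
m\gtrsim s^{2-2/q}\cL^{2/q}\Lambda^{1-2/q}+\log(\eta^{-1}).
\end{equation}
Then, with probability at least $1-\eta$, for all $1\le p\le\infty$, all $\hat x\in\C^n$ and all $y=A\hat x+e$ with $\|e\|_p\le\eps$, every solution $x^\#$ of {\rm(BPDN$_p$)} satisfies
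\[
\|\hat x-x^\#\|_r\lesssim s^{1/r-1}\sigma_s(\hat x)_1+s^{(1/r-1/2)_+}\frac{\eps}{m^{1/p}},\qquad1\le r\le q.
\]

{\rm(ii)} Suppose that $\kappa\le\kappa_0$. If a matrix $A\in\C^{m\times n}$ and a map $\Delta$ satisfy \eqref{eq:guarantee}, then
\[
m\ge c(\kappa_0,C_0)\min\Big\{n,\ \frac{s^{2-2/q}\cL^{2/q}}{\log^{14}(e+\cL)}\Big\}.
\]
\end{theorem}

\begin{remark}
The error bound in (i) implies \eqref{eq:olderr}, and the entries of $A$ have the same normalization as in \cite{DLR}. Since $\Lambda\le\cL\lesssim\log(en/s)$, condition \eqref{eq:newm} is, up to a constant, never more restrictive than \eqref{eq:oldm}. If $n\le s^{\kappa_0}$, then $\kappa\le\kappa_0$ and $\Lambda\le\kappa_0^2$, which gives the statement in the introduction.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\Phi$ be given by Lemma~\ref{lem:Phi} with $m_0=\lceil C_1\bar s\,\cL^{2/q}\Lambda^{1-2/q}\rceil$, where $C_1$ is a large absolute constant. Put $\Sigma=\Phi^T\Phi$, so that we may write $A=\Gamma\Phi$ with $\Gamma$ standard Gaussian. Because $\cL\le s\Lambda$, the quantity
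\[
s^{1-1/u}\cL^{1/u}\Lambda^{1/2-1/u}=s\Lambda^{1/2}\big(\cL/(s\Lambda)\big)^{1/u}
\]
is nondecreasing in $u$. It is therefore at most $\sqrt{m_0/C_1}$ for $u\le q$. Apply Lemmas~\ref{lem:Phi} and~\ref{lem:Gamma} to real and imaginary parts. With probability at least $1-\eta$ we obtain
\begin{equation}\label{eq:nsp}
\|v\|_u\le C\frac{\|Av\|_1}{m}+\frac14s^{1/u-1}\|v\|_1\qquad\text{for all }v\in\C^n,\ 2\le u\le q.
\end{equation}

Let $v=x^\#-\hat x$ and $\eps'=2C\eps m^{-1/p}$. By H\"older's inequality, the first term on the right of \eqref{eq:nsp} is at most $\eps'$. If $S$ indexes the $s$ entries of $\hat x$ of largest magnitude, then $\|x^\#\|_1\le\|\hat x\|_1$ implies $\|v_{S^c}\|_1\le\|v_S\|_1+2\sigma_s(\hat x)_1$. Hence $\|v\|_1\le2\sqrt s\|v\|_2+2\sigma_s(\hat x)_1$, and \eqref{eq:nsp} with $u=2$ gives
\[
\|v\|_1\le4\sigma_s(\hat x)_1+4\sqrt s\,\eps'.
\]
Inserting this in \eqref{eq:nsp} yields $\|v\|_r\le s^{1/r-1}\sigma_s(\hat x)_1+2\eps'$ for $2\le r\le q$. The range $1\le r\le2$ follows from the cases $r=1,2$ by H\"older's inequality.

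(ii) We use Theorem~\ref{thm:width} below, and allow constants to depend on $\kappa_0$ and $C_0$. Put $m'=2m$. We may assume that $m'\le n/2$ and $m'\le\bar s\cL$, since otherwise there is nothing to prove. By \eqref{eq:necessary} and \eqref{eq:classical}, $m'\gtrsim\bar s\ge s$. Thus $\log m'\gtrsim\log(es)\gtrsim\cL$. Moreover,
\[
\max\{2,\,n/(\bar s\cL)\}\le n/m'\lesssim n/\bar s,
\]
so $\log(n/m')\asymp\cL$. Hence $\log\min\{m',n/m'\}\asymp\cL$, and the claim follows from \eqref{eq:necessary} and Theorem~\ref{thm:width}.
\end{proof}

\section{Arbitrary measurement matrices: the lower bound}\label{sec:lower}

\begin{theorem}\label{thm:width}
Let $m\ge2$, $n\ge2m$, $2\le q\le\infty$ and $L=\log\min\{m,n/m\}$. Then
\[
d^m(B_1^n,\ell_q^n)\gtrsim\frac{L^{1/q}}{\sqrt m\,\log^7(e+L)}.
\]
\end{theorem}

The argument for \eqref{eq:classical} applies \eqref{eq:dual} to a single unit vector. We apply it to a random signed sum of almost $L$ unit vectors. After smoothing, the approximation error is a linear function of this sum, given by a matrix $M$, plus a remainder that is very small in mean square. We then bias the unit vectors so as to make the error large at a hidden random coordinate $Y$. Since the error is small in $\ell_\infty$, the matrix $M$ must be small, apart from a contribution of the remainder. We show that this contribution has small nuclear norm when the columns are weighted by a posterior distribution of $Y$. A suitable choice of the prior lets us return to the original weights. This bounds the nuclear norm of a weighted version of $I+M$, and we conclude by comparing with its trace.

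Several ingredients are adapted from elsewhere. The smoothing in Lemma~\ref{lem:linear} is the device behind Pisier's logarithmic bound on the $K$-convexity constant \cite[Chapter~2]{Pis89}. The biased distributions are variants of Riesz products, and the sequential coupling in Lemma~\ref{lem:plant} is in the style of Marton \cite{Mar86}. The extremal measure in Lemma~\ref{lem:mu} is in the spirit of Lewis' change of density \cite{Lew78} and of Eldan's entropy-efficient decompositions \cite{Eld20}. A regularized determinant is also used for a different rank problem in \cite{Mil26}.

We use the Hoeffding decomposition \cite{Hoe48} in the following form. On a product probability space, let $\mathsf E_t$ integrate out the $t$-th variable. Every function $\phi$ is the sum of the mutually orthogonal components $\phi_T=\prod_{t\in T}(1-\mathsf E_t)\prod_{t\notin T}\mathsf E_t\,\phi$. Its part of degree $g$ is $\phi^{(g)}=\sum_{|T|=g}\phi_T$.

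In view of \eqref{eq:classical}, we may assume that $L$ exceeds a large absolute constant, and we use this below without further mention. Fix an $m$-dimensional subspace $E$ and a number $\delta>0$ satisfying \eqref{eq:dual}. We may assume that
\begin{equation}\label{eq:small}
\delta\le L/\sqrt m\le Le^{-L/2}.
\end{equation}
Set
\begin{gather*}
\ell=\log L,\qquad k=\lfloor10^{-6}L/\ell^2\rfloor,\qquad J=\lceil100\ell\rceil,\qquad b=\lceil2000\ell^2\rceil,\\
\gamma=\delta k^{1-1/q},\qquad \beta=\gamma\sqrt m/k.
\end{gather*}
Since $\delta=\beta k^{1/q}/\sqrt m$ and $2/q\le1$, it suffices to prove that
\begin{equation}\label{eq:goal}
\beta\gtrsim\ell^{-6}.
\end{equation}

\subsection*{Choice of the weights}
Let $\lambda$ be the uniform probability measure on $[n]$. For a finite measure $\nu$ on $[n]$, put $\|v\|_\nu^2=\sum_j\nu_jv_j^2$. The rows of all matrices will be weighted by the measure $\mu$ of the next lemma. For $X\in\R^{n\times n}$ we write $s_1(X;\nu)\ge s_2(X;\nu)\ge\cdots$ for the singular values of $(\sqrt{\mu_i}X_{ij}\sqrt{\nu_j})_{i,j}$, continued by zeros. The Frobenius and nuclear norms of this weighted matrix are denoted by $\|X\|_{2,\nu}$ and $\|X\|_{*,\nu}$.

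\begin{lemma}\label{lem:mu}
There are a probability measure $\mu$ on $[n]$ and a function $\defect$ from the probability measures on $[n]$ to $\{0,\dots,m\}$ with the following properties.
\begin{enumerate}
\item[(a)] The set $S_0=\{i:\mu_i\le e^{L/2}/n\}$ satisfies $\mu(S_0)\ge4/5$ and $\sum_{i\in S_0}\mu_i^2\le e^{-L/2}/m$.
\item[(b)] If $\nu$ is a random probability measure with $\E\nu=\mu$, then
\[
\E\defect(\nu)\le200\,m\,\ell L^{-1}\,\E\KL(\nu\|\mu).
\]
\item[(c)] If the rows of $X$ lie in $E$ and $r\ge\max\{1,\defect(\nu)\}$ is an integer, then
\[
s_{4r}(X;\mu)\le2s_{2r}(X;\nu)+2L^{-4}s_r(X;\lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let the columns of $U\in\R^{n\times m}$ form a basis of $E$ that is orthonormal in $L_2(\lambda)$. Put $\alpha=L^{-8}$ and $G_\nu=U^T\diag(\nu+\alpha\lambda)U$. Then $G_\nu\succeq\alpha I$ and $G_\lambda=(1+\alpha)I$. Let $\mu$ minimize the continuous function
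\[
\Psi(\nu)=m^{-1}\log\det G_\nu+100\,\ell L^{-1}\KL(\nu\|\lambda)
\]
over all probability measures. Let $\vartheta_1,\dots,\vartheta_m$ be the eigenvalues of $G_\mu^{-1/2}G_\nu G_\mu^{-1/2}$, and let $\defect(\nu)$ count those below $1/4$.

(a) From $\Psi(\mu)\le\Psi(\lambda)$ and $\log(1+1/\alpha)\le9\ell$ we get $\KL(\mu\|\lambda)\le0.09L$. Since $\mu_i\log(n\mu_i)\ge-1/n$, we also have $\KL(\mu\|\lambda)\ge\mu(S_0^c)L/2-1$. This gives the first assertion. The second follows from $n\ge me^L$.

(b) We have $\E\KL(\nu\|\lambda)-\KL(\mu\|\lambda)=\E\KL(\nu\|\mu)$ and $\E\sum_t\vartheta_t=m$. Hence $\E\Psi(\nu)\ge\Psi(\mu)$ implies
\[
\E\sum_t(\vartheta_t-1-\log\vartheta_t)\le100\,m\,\ell L^{-1}\,\E\KL(\nu\|\mu).
\]
Each summand is nonnegative, and it exceeds $1/2$ if $\vartheta_t<1/4$.

(c) Write $X=\Theta U^T$. The numbers $s_t(X;\nu+\alpha\lambda)$ are the singular values of $\diag(\mu)^{1/2}\Theta G_\nu^{1/2}$. At most $r$ singular values of $G_\nu^{-1/2}G_\mu^{1/2}$ exceed $2$. The multiplicative and additive Weyl inequalities therefore give
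\begin{align*}
s_{4r}(X;\mu)\le s_{4r}(X;\mu+\alpha\lambda)&\le2s_{3r}(X;\nu+\alpha\lambda)\\
&\le2s_{2r}(X;\nu)+2\sqrt\alpha\,s_r(X;\lambda).\qedhere
\end{align*}
\end{proof}

\subsection*{Linearization}
Equip $\Omega=[n]\times\{-1,1\}$ with the probability measure $\pi(i,\xi)=\mu_i/2$. We write elements of $\Omega^k$ as $z=(\omega_1,\dots,\omega_k)$ with $\omega_t=(i_t,\xi_t)$. A function of $z$ is called odd if it changes sign when all the $\xi_t$ are reversed, and even if it is unchanged. Consider the symmetric convex set
\[
\cC=\{v\in E:\ \|v\|_\mu\le2^{-b/2}\delta,\ \|v\|_\infty\le\delta L^2\}.
\]

\begin{lemma}\label{lem:linear}
There are a matrix $M\in\R^{n\times n}$ and an odd map $\rho:\Omega^k\to\cC$ such that the rows of $I+M$ lie in $E$,
\[
\max_{i,j}|M_{ij}|\le\delta k,\qquad\|M\|_{2,\mu}\le\gamma/\sqrt k,
\]
and $F(z)=\sum_{t=1}^k\xi_tM_{i_t}+\rho(z)$ satisfies $\int\|F\|_\infty\,d\pi^k\le5b^2\gamma$.
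\end{lemma}

\begin{proof}
Let $y(z)=\sum_t\xi_te_{i_t}$, where the $e_i$ are the unit vectors. By \eqref{eq:dual} there is $w(z)$, depending only on $y(z)$, with
\[
y(z)+w(z)\in E,\qquad\|w(z)\|_\infty\le\delta\|y(z)\|_{q'}\le\delta k.
\]
Passing to the odd part, we may assume that $w$ is odd. Since $\|y\|_{q'}\le k^{1-2/q}\|y\|_2^{2/q}$ and $\int\|y\|_2^2\,d\pi^k=k$, Jensen's inequality gives $\int\|w\|_\infty^2\,d\pi^k\le\gamma^2$.

Let $M_i$ be the mean of $w((i,1),\omega_2,\dots,\omega_k)$ under $\pi^{k-1}$. Then $e_i+M_i\in E$ and $|M_{ij}|\le\delta k$. As $w$ is odd and invariant under permutations, $w^{(0)}=0$ and $w^{(1)}(z)=\sum_t\xi_tM_{i_t}$. Orthogonality shows that $k\|M^j\|_\mu^2\le\gamma^2$ for every $j$. For $g\ge2$, the function $w^{(g)}=(y+w)^{(g)}$ takes values in $E$.

By Markov's inequality for polynomials, $|P'(0)|\le4b^2\max_{[0,1/2]}|P|$ whenever $\deg P\le b$. The Hahn--Banach theorem gives a signed measure $\sigma$ on $[0,1/2]$, of total variation at most $4b^2$, such that $\int P\,d\sigma=P'(0)$ for all these $P$. Let $T_u$ be the averaging operator that keeps each variable with probability $u$ and otherwise resamples it from $\pi$. It multiplies $w^{(g)}$ by $u^g$, so
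\[
\widetilde w:=\int T_uw\,d\sigma(u)=w^{(1)}+\widetilde\rho,\qquad \widetilde\rho=\sum_{g>b}\Big(\int u^g\,d\sigma(u)\Big)w^{(g)}.
\]
As $T_u$ preserves $\pi^k$, we have $\int\|\widetilde w\|_\infty\,d\pi^k\le4b^2\gamma$. The map $\widetilde\rho$ is odd, takes values in $E$, and satisfies
\[
\|\widetilde\rho(z)\|_\infty\le4b^2\delta k+\delta k^2\le\delta L^2,\qquad\int\|\widetilde\rho\|_\mu^2\,d\pi^k\le(4b^22^{-b}\gamma)^2.
\]
Set $\rho(z)=\widetilde\rho(z)$ if $\widetilde\rho(z)\in\cC$, and $\rho(z)=0$ otherwise. The second case has probability at most $16b^4k^22^{-b}\le L^{-2}$. Hence $\int\|\rho-\widetilde\rho\|_\infty\,d\pi^k\le\delta\le\gamma$, which completes the proof.
\end{proof}

Let $\cV$ be the set of $n\times n$ matrices whose rows have the form $v_i+c_i\mathbf1$ with $v_i\in\cC$ and $|c_i|\le\delta L$, where $\mathbf 1=(1,\dots,1)$. This set is convex, and it is preserved if each row is multiplied by a number in $[-1,1]$. Its elements have entries bounded by $2\delta L^2$.

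Let $(\varphi_t)$ be an orthonormal basis of the image of $E$ in $L_2(\mu)$. For a probability measure $\nu\ll\mu$, put $\tau(\nu)=\sum_t\|\varphi_t\|_\nu^2$. Then $\tau$ is linear, $\tau(\mu)\le m$, and
\begin{equation}\label{eq:nuclear}
\|V\|_{*,\nu}\le2^{-b/2}\delta\sqrt{\tau(\nu)}+\delta L\qquad\text{for all }V\in\cV.
\end{equation}
To see this, expand the $v_i$ in the basis $(\varphi_t)$. The weighted matrix with rows $v_i$ becomes a product of two matrices with Frobenius norms at most $2^{-b/2}\delta$ and $\sqrt{\tau(\nu)}$. The rows $c_i\mathbf 1$ form a matrix of rank at most one, which contributes at most $\delta L$.

\subsection*{Biasing towards a hidden coordinate}
For $0<\theta\le1/10$, let $\cH_\theta$ be the compact convex set of matrices $h\in\R^{n\times n}$ with $\|h^j\|_\mu\le\theta$ and $|h_{ij}|\le L^3$ for all $i,j$. To $h\in\cH_\theta$ we associate the functions
\[
f_j(i,\xi)=1+\xi h_{ij}+|h_{ij}|-\sum_{i'}\mu_{i'}|h_{i'j}|,\qquad j\in[n].
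\]
They are probability densities with respect to $\pi$, and
\begin{equation}\label{eq:f}
\tfrac12\le f_j\le3L^3,\qquad\int(f_j-1)^2\,d\pi\le2\theta^2.
\end{equation}
We write $\bP_j$ and $\E_j$ when all variables in $\Omega$ are independent with law $f_j\pi$. For a matrix-valued function $V$ and a vector-valued function $a$ of such variables, we define matrices $\overline V$ and $\overline a$ by
\[
\overline V_{ij}=\E_jV(z)_{ij},\qquad\overline a_{ij}=\E_j\,a(z)_i.
\]
Each column is averaged with a different law, so $\overline V$ need not lie in $\cV$ even if $V$ takes values in $\cV$.

\begin{lemma}\label{lem:plant}
For every $0<\theta\le1/10$ there are $h\in\cH_\theta$ and maps $a:\Omega^k\to[0,1]^n$ and $V:\Omega^k\to\cV$ such that
\begin{equation}\label{eq:a}
\sum_i\mu_i(1-a(z)_i)\le\theta^2/2\qquad\text{for all }z\in\Omega^k,
\end{equation}
and the matrix $K=\frac14\overline a\circ M+\overline V$ satisfies
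\[
\sum_j\mu_j\|K^j\|_\mu\le\frac{6b^2\gamma}{k\theta}.
\]
\end{lemma}

\begin{proof}
We first construct $a$ and $V$ for an arbitrary $h\in\cH_\theta$. Draw $(Y,\zeta)$ from $\pi$. Given $(Y,\zeta)$, draw $\omega_1,\dots,\omega_k$ independently with density $f_Y(i,\zeta\xi)$, and let $z=(\omega_1,\dots,\omega_k)$. Conditional expectations given $\omega_{<t}=(\omega_1,\dots,\omega_{t-1})$ are defined at every point by Bayes' formula. They depend continuously on $h$, because $f_j\ge1/2$.

\emph{Step 1: a coupling.} The conditional density of $\omega_t$ given $\omega_{<t}$ is $p_t(i,\xi)=\E[f_Y(i,\zeta\xi)\mid\omega_{<t}]$. Put
\[
a_t(i)=\min\{1,\,2/p_t(i,1),\,2/p_t(i,-1)\},\qquad a(z)_i=\frac1k\sum_{t=1}^ka_t(i).
\]
We have $(1-2/x)_+\le(x-1)^2/8$ for $x>0$. Together with \eqref{eq:f} and convexity, this gives
\[
\sum_i\mu_i(1-a_t(i))\le\frac14\int(p_t-1)^2\,d\pi\le\theta^2/2,
\]
which proves \eqref{eq:a}. Define measures on $\Omega$ by
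\[
R_t=a_t(i_t)(\mathbf 1_{\omega_t}-\pi),\qquad Q_t=\pi+\tfrac14\big(R_t-\E[R_t\mid\omega_{<t}]\big),
\]
where $\mathbf 1_{\omega}$ is the point mass at $\omega$. The signed measure $R_t$ has total mass zero. Moreover, $R_t\ge-\pi$ and $\E[R_t\mid\omega_{<t}]\le a_tp_t\pi\le2\pi$. Hence $Q_t$ is a probability measure.

Given $(Y,\zeta,z)$, draw $z'=((i_t',\xi_t'))_{t\le k}$ from $Q_1\otimes\dots\otimes Q_k$. The measure $Q_t$ depends only on $\omega_1,\dots,\omega_t$, and $\E[Q_t\mid\omega_{<t}]=\pi$. Successive conditioning shows that $z'$ has law $\pi^k$. By Lemma~\ref{lem:linear},
\begin{equation}\label{eq:test}
\E\big[\zeta F(z')_Y\big]\le5b^2\gamma.
\end{equation}
The law of $(Y,\zeta,z)$ is invariant under reversing $\zeta$ together with all the $\xi_t$. Under this reversal $a_t$ is unchanged, and $Q_t$ is replaced by its image under $(i,\xi)\mapsto(i,-\xi)$. We use this symmetry to condition on $\zeta=1$ in the next two steps.

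\emph{Step 2: the linear part of $F$.} For each $j$,
\[
4\int\xi M_{ij}\,dQ_t(i,\xi)=a_t(i_t)\xi_tM_{i_tj}-\sum_i\mu_ia_t(i)\,\E[\zeta h_{iY}\mid\omega_{<t}]\,M_{ij}.
\]
Let $c_t(i)=\E[\zeta M_{iY}\mid\omega_{<t}]$. This is an odd function of $z$, bounded by $\delta k$. Set $j=Y$ in the last display, multiply by $\zeta$, and take expectations, conditioning first on $\omega_{<t}$. We get
\begin{align}
\E\big[\zeta\xi_t'M_{i_t'Y}\big]&=\frac14\sum_i\mu_i\,\E\big[a_t(i)h_{iY}\big(M_{iY}-\zeta c_t(i)\big)\big]\notag\\
&=\frac14\sum_{i,j}\mu_i\mu_jh_{ij}\,\E_j\big[a_t(i)\big(M_{ij}-c_t(i)\big)\big].\label{eq:part1}
\end{align}

\emph{Step 3: the remainder.} The map $z\mapsto\int\rho\,d(Q_1\otimes\dots\otimes Q_k)$ is odd and takes values in $\cC$. Let $\rho_t(z)$ be its average over all choices of the signs $\xi_{t+1},\dots,\xi_k$. Then $\rho_k$ is the map itself, and $\rho_0=0$. Let $v_{t,i}(z)\in\cC$ be half the difference between the values of $\rho_t$ with $\omega_t$ replaced by $(i,1)$ and by $(i,-1)$. It does not depend on $\omega_t$, and $\rho_t(z)-\rho_{t-1}(z)=\xi_tv_{t,i_t}(z)$. Therefore
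\begin{equation}\label{eq:part2}
\E\big[\zeta\rho(z')_Y\big]=\sum_j\mu_j\,\E_j\rho_k(z)_j=\sum_{t=1}^k\sum_{i,j}\mu_i\mu_jh_{ij}\,\E_jv_{t,i}(z)_j.
\end{equation}

\emph{Step 4: a fixed point.} Let $V(z)\in\cV$ have the rows
\[
V(z)_i=\frac1k\sum_{t=1}^k\Big(v_{t,i}(z)-\frac14a_t(i)c_t(i)\mathbf 1\Big).
\]
By \eqref{eq:test}, \eqref{eq:part1} and \eqref{eq:part2}, the matrix $K=\frac14\overline a\circ M+\overline V$ satisfies
\begin{equation}\label{eq:hK}
k\sum_{i,j}\mu_i\mu_jh_{ij}K_{ij}\le5b^2\gamma.
\end{equation}
The matrix $K$ depends continuously on $h$, and $|K_{ij}|\le3\delta L^2$. The map that sends $h$ to the matrix with columns $\theta K^j/(\delta/L+\|K^j\|_\mu)$ is thus a continuous map of $\cH_\theta$ into itself. By Brouwer's theorem it has a fixed point $h$. For this $h$,
\[
\sum_{i,j}\mu_i\mu_jh_{ij}K_{ij}=\theta\sum_j\mu_j\frac{\|K^j\|_\mu^2}{\delta/L+\|K^j\|_\mu}\ge\theta\sum_j\mu_j\big(\|K^j\|_\mu-\delta/L\big).
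\]
The lemma follows from \eqref{eq:hK}, since $\delta/L\le\gamma/k$.
\end{proof}

\subsection*{Removing the remainder}
The bound \eqref{eq:nuclear} does not apply to averages such as $\overline V$. The next lemma shows that these averages can be estimated very accurately, from only sixteen times as many samples, by matrices to which it almost applies. Put $N=Jk$.

\begin{lemma}\label{lem:estimate}
Let $h\in\cH_\theta$ and $W:\Omega^N\to\cV$. There is a matrix-valued function $\widehat W$ of $Z\in\Omega^{16N}$ such that
\[
\E_j\big(\widehat W(Z)_{ij}-\overline W_{ij}\big)^2\le4^{-J}(2\delta L^2)^2\qquad\text{for all }i,j,
\]
and, for every $Z$ and every probability measure $\nu\ll\mu$,
\[
\|\widehat W(Z)\|_{*,\nu}\le L^{5J}\big(2^{-b/2}\delta\sqrt{\tau(\nu)}+\delta L\big).
\]
\end{lemma}

\begin{proof}
Index the variables of $Z$ by $[N]\times[16]$, and set
\[
H(Z)=16^{-N}\sum_{u\in[16]^N}W(Z_{1,u_1},\dots,Z_{N,u_N})\in\cV.
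\]
For $\iota\in[N]\times[16]$, let $Z^{\iota\to\omega}$ be $Z$ with the variable $Z_\iota$ replaced by $\omega$. Define commuting operators on matrix-valued functions by
\[
(\mathsf E_\iota G)(Z)=\int G(Z^{\iota\to\omega})\diag\big(f_1(\omega),\dots,f_n(\omega)\big)\,d\pi(\omega).
\]
In the $j$-th column, $\mathsf E_\iota$ integrates out $Z_\iota$ under $\bP_j$. Let
\[
\widehat W=\sum_{T\subset[N]\times[16],\ |T|\le J}(-1)^{|T|}\prod_{\iota\in T}(1-\mathsf E_\iota)\,H.
\]
By \eqref{eq:f}, each operator $1-\mathsf E_\iota$ increases $\sup_Z\|\cdot\|_{*,\nu}$ by a factor of at most $1+3L^3$. There are at most $(16N+1)^J\le L^J$ sets $T$. The second assertion thus follows from \eqref{eq:nuclear}.

For the first, fix $i,j$, and let $\phi=\sum_{T\subset[N]}\phi_T$ be the Hoeffding decomposition of $\phi=W(\cdot)_{ij}$ under $\bP_j$. Then
\[
H(Z)_{ij}=\sum_{T\subset[N]}16^{-|T|}\sum_{u\in[16]^T}\phi_T\big((Z_{t,u_t})_{t\in T}\big).
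\]
The terms are mutually orthogonal, so the part of degree $g$ has squared $L_2$-norm $16^{-g}\|\phi^{(g)}\|_{L_2}^2$. In passing from $H$ to $\widehat W$, this part is multiplied by $\sum_{t\le J}(-1)^t\binom gt$. That factor equals $1$ for $g=0$, vanishes for $1\le g\le J$, and is at most $2^g$ in absolute value. As $\phi^{(0)}=\overline W_{ij}$, the mean square error is at most
\[
\sum_{g>J}4^{-g}\|\phi^{(g)}\|_{L_2}^2\le4^{-J}\|\phi\|_\infty^2.\qedhere
\]
\end{proof}

For $S\subset[n]$, let $\Pi_S$ be the coordinate projection onto $S$. We now combine the four lemmas.

\begin{lemma}\label{lem:singular}
For every integer $r$ with $m/k\le r\le m$ there is a set $S_r\subset[n]$ with $\mu(S_r^c)\le r/(50m)$ such that
\[
r\,s_{4r}\big(\Pi_{S_0\cap S_r}(I+M);\mu\big)\lesssim\ell^5\beta+L^{-1}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:plant} with $\theta=\frac1{10}\sqrt{r/m}$. The set
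\[
D=\{j:\|K^j\|_\mu\le12b^2\gamma/(k\theta)\}
\]
satisfies $\mu(D)\ge1/2$. Define matrices $B$ and $M'$ by
\[
B_{ij}=4\sum_{t=0}^{J-1}(1-\overline a_{ij})^t\in[0,4J],\qquad M'_{ij}=(1-\overline a_{ij})^JM_{ij}.
\]
For $z^0,\dots,z^{J-1}\in\Omega^k$, let $W(z^0,\dots,z^{J-1})\in\cV$ have the rows
\[
\Big(\frac1J\sum_{t=0}^{J-1}\prod_{u=1}^t\big(1-a(z^u)_i\big)\Big)V(z^0)_i.
\]
By independence, $B\circ\overline V=4J\,\overline W$. Summing the geometric series gives
\begin{equation}\label{eq:decomp}
M=B\circ K+M'-4J\,\overline W.
\end{equation}

Now draw $Y$ from $\mu$ and, given $Y=j$, draw $Z\in\Omega^{16N}$ from $\bP_j$. Let $\nu$ be the conditional law of $Y$ given $Z$ and the indicator of $\{Y\in D\}$. Then $\E\nu=\mu$, and for any matrix-valued function $G$,
\begin{equation}\label{eq:posterior}
\E\|G(Z)\|_{2,\nu}^2=\sum_{i,j}\mu_i\mu_j\,\E_jG(Z)_{ij}^2.
\end{equation}
The quantity $\E\KL(\nu\|\mu)$ is the mutual information between $Y$ and these observations. Relative entropy is bounded by the $\chi^2$-divergence, so \eqref{eq:f} and $kr/m\ge1$ give
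\[
\E\KL(\nu\|\mu)\le\log2+16N\max_j\KL(f_j\pi\|\pi)\le1+32Jk\theta^2\le Jkr/m.
\]
By Lemma~\ref{lem:mu}(b), $\E\defect(\nu)\le200\ell Jkr/L\le r/10$.

Take $J$ disjoint blocks $Z^{(1)},\dots,Z^{(J)}\in\Omega^k$ of variables of $Z$, and put
\[
S(Z)=\Big\{i:\frac1J\sum_{u=1}^Ja(Z^{(u)})_i\ge\frac34\Big\},\qquad\Pi=\Pi_{S_0\cap S(Z)}.
\]
By \eqref{eq:a}, $\mu(S(Z)^c)\le2\theta^2=r/(50m)$ for every $Z$. Let $\widehat W$ be given by Lemma~\ref{lem:estimate}. According to \eqref{eq:decomp}, the matrix $X=\Pi(I+M)$ can be written as
\begin{equation}\label{eq:X}
X=\Pi(B\circ K)+\cE-4J\,\Pi\widehat W(Z),\qquad \cE=\Pi+\Pi M'+4J\,\Pi\big(\widehat W(Z)-\overline W\big).
\end{equation}

We claim that each of the three terms of $\cE$ satisfies $\E\|\cdot\|_{2,\nu}^2\le L^{-8}/m$. We use \eqref{eq:posterior} and \eqref{eq:small}. For the first term the claim follows from Lemma~\ref{lem:mu}(a), and for the third from Lemma~\ref{lem:estimate}. For the second, note that
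\[
\bP_j(i\in S(Z))\,(1-\overline a_{ij})^{2J}\le e^{-J/8}\le L^{-12}.
\]
This is clear if $\overline a_{ij}\ge1/2$, and otherwise it follows from Hoeffding's inequality. Since $M_{ij}^2\le L^4/m$, the claim is proved. Hence $\E\|\cE\|_{2,\nu}^2\le9L^{-8}/m$.

By Markov's inequality, each of the conditions
\[
\defect(\nu)\le r,\qquad\tau(\nu)\le10m,\qquad\|\cE\|_{2,\nu}\le L^{-1}m^{-1/2}
\]
fails with probability at most $1/10$. As $\mu(D)\ge1/2$, there is an outcome of positive probability for which all three hold and $Y\in D$. Fix it, and set $S_r=S(Z)$. The measure $\nu$ is then supported in $D$, so
\[
\|B\circ K\|_{2,\nu}\le\frac{48Jb^2\gamma}{k\theta}=\frac{480Jb^2\beta}{\sqrt r}.
\]
Moreover, Lemma~\ref{lem:estimate} and \eqref{eq:small} give
\[
4J\|\widehat W(Z)\|_{*,\nu}\le4Je^{505\ell^2}\big(4Le^{-693\ell^2}+L^2e^{-L/2}\big)\le L^{-1}.
\]
The $r$-th singular value of a matrix is at most $r^{-1/2}$ times its Frobenius norm, and at most $r^{-1}$ times its nuclear norm. Thus \eqref{eq:X} and Weyl's inequality yield
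\[
r\,s_{2r}(X;\nu)\le480Jb^2\beta+2L^{-1}.
\]
Finally, $r\,s_r(X;\lambda)\le\sqrt r\,(n^{-1/2}+\delta k)\le2L^2$. The rows of $X$ lie in $E$ and $Jb^2\lesssim\ell^5$, so Lemma~\ref{lem:mu}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $r_0=\lceil m/k\rceil\le2m/k$, and let $r$ run through the numbers $r_0,2r_0,4r_0,\dots$ that do not exceed $m$. There are at most $2\ell$ of them, and their sum is at most $2m$. Put
\[
S=S_0\cap\bigcap_rS_r,\qquad X=\Pi_S(I+M).
\]
Then $\mu(S)\ge4/5-1/25\ge3/4$. Since $|M_{ii}|\le\delta k\le1/3$, and since the nuclear norm dominates the trace,
\[
\|X\|_{*,\mu}\ge\sum_{i\in S}\mu_i(1+M_{ii})\ge\frac12.
\]

We now bound the same norm from above. By Lemmas~\ref{lem:mu}(a) and~\ref{lem:linear}, the $4r_0$ largest singular values contribute at most
\[
\sqrt{4r_0}\,\|X\|_{2,\mu}\le\sqrt{8m/k}\,\Big(\frac{e^{-L/4}}{\sqrt m}+\frac\gamma{\sqrt k}\Big)\le L^{-1}+3\beta.
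\]
The matrix $X$ has rank at most $m$, and the intervals $(4r,8r]$ cover all remaining indices up to $m$. Setting rows to zero does not increase singular values. By Lemma~\ref{lem:singular}, each interval therefore contributes at most a constant multiple of $\ell^5\beta+L^{-1}$. Altogether,
\[
1\lesssim\ell^6\beta+\ell/L.
\]
As $L$ is large, this proves \eqref{eq:goal}.
\end{proof}

\section{Application to widths and to quantized compressed sensing}

If $2m\le n\le m^{\kappa_0}$, then $\log(n/m)/\kappa_0\le\log\min\{m,n/m\}\le\log(n/m)$. Theorem~\ref{thm:width} therefore shows that the exponent of the logarithm in \eqref{eq:interp} is correct.

\begin{corollary}\label{cor:width}
Let $2\le q\le\infty$ and $2m\le n\le m^{\kappa_0}$. With constants that depend only on $\kappa_0$,
\[
\frac{\log^{1/q}(en/m)}{\sqrt m\,(\log\log(e^2n/m))^7}\lesssim d^m(B_1^n,\ell_q^n)=d_m(B_{q'}^n,\ell_\infty^n)\lesssim\frac{\log^{1/q}(en/m)}{\sqrt m}.
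\]
\end{corollary}

The application to quantization in \cite{DLR} also carries over. Let $\mathsf Q_\theta$ be the uniform scalar quantizer with bin width $\theta>0$, that is, $\mathsf Q_\theta(y)_i=\theta\lfloor y_i/\theta\rfloor+\theta/2$.

\begin{corollary}
Let $A$ and $m$ be as in Theorem~\ref{thm:main}{\rm(i)}. With probability at least $1-\eta$, for all $\hat x\in\R^n$ and $\theta>0$, every minimizer $x^\#$ of $\|z\|_1$ over $\{z\in\R^n:\mathsf Q_\theta(Az)=\mathsf Q_\theta(A\hat x)\}$ satisfies
\[
\|\hat x-x^\#\|_q\lesssim s^{1/q-1}\sigma_s(\hat x)_1+\theta.
\]
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main}(i) uses only two properties of $x^\#$, namely $\|x^\#\|_1\le\|\hat x\|_1$ and $\|A(x^\#-\hat x)\|_p\le2\eps$. Both hold here with $p=\infty$ and $\eps=\theta/2$.
\end{proof}

\section{What is left of the gap?}

It was shown in \cite{DLR} that the norm in which the noise is measured does not affect the choice of matrix: independent Gaussian entries serve for every $p$. The norm in which the error is measured does affect it. For $q>2$ independent Gaussian entries are suboptimal, and in the polynomial regime the best possible power of the logarithm is $2/q$.

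Two questions are not settled here. First, our bounds differ by a power of an iterated logarithm, so they give the logarithmic exponent but not the exact order. We expect that \eqref{eq:interp} is sharp up to a constant, but the smoothing in Lemma~\ref{lem:linear} and the summation over dyadic ranks both lose factors of $\log L$. Second, when $n$ is superpolynomial in $s$, we do not know whether the factor $\Lambda^{1-2/q}$ in \eqref{eq:newm} is optimal. For $q=\infty$ this is the problem of the logarithmic gap in Alon's rank bound, see \cite{Alo09,Mil26}.

\begin{thebibliography}{99}

\bibitem{Alo09}
N.~Alon.
\newblock Perturbed identity matrices have high rank: proof and applications.
\newblock {\em Combin. Probab. Comput.}, 18(1-2):3--15, 2009.

\bibitem{DeV07}
R.~A. DeVore.
\newblock Deterministic constructions of compressed sensing matrices.
\newblock {\em J. Complexity}, 23:918--925, 2007.

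\bibitem{DLR}
S.~Dirksen, G.~Lecu\'e, and H.~Rauhut.
\newblock On the gap between RIP-properties and sparse recovery conditions.
\newblock arXiv:1504.05073, 2015.

\bibitem{Eld20}
R.~Eldan.
\newblock Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation.
\newblock {\em Probab. Theory Related Fields}, 176:737--755, 2020.

\bibitem{FoR13}
S.~Foucart and H.~Rauhut.
\newblock {\em A Mathematical Introduction to Compressive Sensing}.
\newblock Birkh\"auser, 2013.

\bibitem{GaG84}
A.~Yu. Garnaev and E.~D. Gluskin.
\newblock The widths of a Euclidean ball.
\newblock {\em Dokl. Akad. Nauk SSSR}, 277(5):1048--1052, 1984.

\bibitem{Glu84}
E.~D. Gluskin.
\newblock Norms of random matrices and widths of finite-dimensional sets.
\newblock {\em Math. USSR-Sb.}, 48(1):173--182, 1984.

\bibitem{Hoe48}
W.~Hoeffding.
\newblock A class of statistics with asymptotically normal distribution.
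\newblock {\em Ann. Math. Statist.}, 19:293--325, 1948.

\bibitem{Hol79}
K.~H\"ollig.
\newblock Approximationszahlen von Sobolev-Einbettungen.
\newblock {\em Math. Ann.}, 242:273--281, 1979.

\bibitem{Kas77}
B.~S. Kashin.
\newblock Diameters of some finite-dimensional sets and classes of smooth functions.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 41:334--351, 1977.

\bibitem{Lew78}
D.~R. Lewis.
\newblock Finite dimensional subspaces of $L_p$.
\newblock {\em Studia Math.}, 63:207--212, 1978.

\bibitem{Mar86}
K.~Marton.
\newblock A simple proof of the blowing-up lemma.
\newblock {\em IEEE Trans. Inform. Theory}, 32(3):445--446, 1986.

\bibitem{Mil26}
T.~Milo.
\newblock Perturbed triangular matrices have high rank: proof and applications.
\newblock arXiv:2612.14876, 2026.

\bibitem{NNW14}
J.~Nelson, H.~L. Nguyen, and D.~P. Woodruff.
\newblock On deterministic sketching and streaming for sparse recovery and norm estimation.
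\newblock {\em Linear Algebra Appl.}, 441:152--167, 2014.

\bibitem{Pis89}
G.~Pisier.
\newblock {\em The Volume of Convex Bodies and Banach Space Geometry}.
\newblock Cambridge University Press, 1989.

\bibitem{Vas23}
A.~A. Vasil'eva.
\newblock Estimates for the Kolmogorov widths of an intersection of two balls in a mixed norm.
\newblock arXiv:2303.13147, 2023.

\bibitem{Vas24}
A.~A. Vasil'eva.
\newblock Estimates for the Gelfand widths of intersections of finite-dimensional balls.
\newblock arXiv:2411.14799, 2024.

\bibitem{Woj10}
P.~Wojtaszczyk.
\newblock Stability and instance optimality for Gaussian measurements in compressed sensing.
\newblock {\em Found. Comput. Math.}, 10:1--13, 2010.

\end{thebibliography}

\end{document}
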